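\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\s{\sigma}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The Chow ring of $Y_8$]{The Chow ring of the variety of reductions $Y_8$ and its quantum deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral Chow ring and the small quantum cohomology ring of the variety of reductions $Y_8$, whose degree was computed by Iliev and Manivel, and also of its quaternionic analogue $Y_4$. We describe their quantum spectra, and we give formulas for the degree and the Hilbert function of all four varieties of reductions.
\end{abstract}

\maketitle

\section{Introduction}

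The purpose of this paper is to determine the Chow ring of $Y_8$, the variety of reductions attached to the Cayley plane. This Fano manifold of dimension $24$ and index $9$ carries an action of $F_4$ with a dense orbit, but is not homogeneous. It is the last of four Fano manifolds $Y_a$, $a=1,2,4,8$, which Iliev and Manivel associated with the Severi varieties \cite{IM1}.

The first two are well understood. $Y_1$ is the quintic del Pezzo threefold. $Y_2$ is a moduli space of Kronecker modules, which gives access to its Chow ring \cite{ES,BF}; its small quantum cohomology was computed by Meng, who found it to be generically semisimple \cite{Me}.

For $Y_4$ and $Y_8$, Iliev and Manivel obtained the Betti numbers and the degrees. The equality $\deg Y_8=1\,047\,361\,761$ is the final theorem of \cite{IM2}. The quantum cohomology of the Cayley plane itself has since been found \cite{CMP}, but to our knowledge neither the classical nor the quantum ring of $Y_4$ or $Y_8$ has been computed.

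We compute both, with integer coefficients (Theorem \ref{main}). Over $\QQ$, the Chow ring of $Y_8$ has three generators, of degrees $1,2,5$, and five relations, of degrees $10,10,13,14,17$. Over $\ZZ$ one more generator, of degree $9$, is needed. As in \cite{IM2}, we work on a $\PP^1$-bundle over $Y_a$ which is also a blow-up of projective space. The main point is to identify the involution of its Chow ring that exchanges the two Chern roots. The relations turn out to have such small degrees that only lines contribute to their quantum corrections.

We deduce that Meng's semisimplicity theorem does not extend along the series: the quantum spectrum of $Y_8$ consists of $117$ reduced points and a curvilinear point of length $4$ (Theorem \ref{spec}). The last section returns to the degree, for which we give a closed formula valid for all $a$, together with the whole Hilbert function (Theorem \ref{degree}).

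\section{The varieties of reductions}

Let $J$ be the complex Jordan algebra of Hermitian matrices of order three over the composition algebra of dimension $a$, and $J_0$ its traceless part. The Severi variety $X\subset\PP J=\PP^{3a+2}$ has dimension $2a$ and degree $d=4,6,14,78$ for $a=1,2,4,8$. Projection from the identity matrix embeds it in $\PP J_0$. Its normal bundles $\cN$ in $\PP J$ and $\bar\cN$ in $\PP J_0$ fit in an exact sequence
\begin{equation}\label{normal}
0\to\cO(1)\to\cN\to\bar\cN\to0.
\end{equation}
The variety of reductions $Y=Y_a\subset G(2,J_0)$ is the closure of the set of simple trisecant lines to $X\subset\PP J_0$. Let $U$ be its tautological rank two bundle, $h=c_1(U^*)$ and $c=c_2(U^*)$. We use the following results of \cite{IM1}; see also \cite[\S8]{IM2}.

\smallskip
{\it The variety $Y$ is smooth of dimension $3a$, with ${\rm Pic}\,Y=\ZZ h$ and $c_1(Y)=(a+1)h$. The point-line incidence variety $Z=\PP(U)$ is the blow-up of $\PP J_0$ along $X$. If $x$ is the hyperplane class of $\PP J_0$ and $e$ the class of the exceptional divisor $E$, then $h=3x-e$.}
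\smallskip

In particular the Chow groups of $Z$, hence those of $Y$, are free and agree with cohomology. The Chern roots of $U^*$ on $Z$ are $x$ and $x'=h-x$, so that
$$h=x+x',\qquad c=xx',\qquad e=2x-x'.$$
The ring $A^*(Z)=A^*(Y)\otimes_{\ZZ[h,c]}\ZZ[x,x']$ is free over $A^*(Y)$, with basis $1,x$. It has an $A^*(Y)$-linear involution $\gamma\mapsto\gamma'$ exchanging $x$ and $x'$. The push-forward to $Y$ is $\partial(\alpha+\beta x)=\beta$. On polynomials it is the divided difference $\partial P=(P-P')/(x-x')$, and for every $\gamma$ we have
\begin{equation}\label{div}
\gamma=\partial(x\gamma)-x'\partial\gamma,\qquad \gamma'=\partial(x\gamma)-x\,\partial\gamma .
\end{equation}
We put
$$D=h^2-3c=x^2-xx'+x'^2,\qquad \tau_k=\partial(x^{k+1})=\sum_i(-1)^i\binom{k-i}{i}h^{k-2i}c^i.$$
Since $x^{3a+1}$ is the class of a point of $Z$, the class of a point of $Y$ is $\tau_{3a}$.

Denote by $j:E\to Z$, $\rho:E\to X$ and $p:E\to Y$ the natural maps; we omit $\rho^*$ from the notation. As $p_*=\partial j_*$, we have
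\begin{equation}\label{push}
p_*1=3,\qquad p_*x=2h,\qquad p_*x'=h.
\end{equation}

\section{The exceptional divisor}

Until the last section, $a=2m$ is $4$ or $8$. For $a=4$ we have $X=G(2,6)$, and we let $s$ be the second Chern class of its tautological bundle. For $a=8$, $X$ is the Cayley plane, and we let $s$ be the Schubert class $\s_4'$ of \cite{IM2}. Thus $s\in A^m(X)$ is a class of projective degree $5$ or $33$ respectively. Define
$$\begin{array}{lll}
a=4:&\theta=3s^2-4x^2s+x^4,&\eta=14s-5x^2,\\
a=8:&\theta=3s^2-6x^4s+2x^8,&\eta=26s-11x^4.
\end{array}$$

\begin{lemm}
The $\ZZ[x]$-module $A^*(X)$ is spanned by $1,s,s^2$, and $x\theta=x^{a+1}\eta=0$. Its Poincar\'e polynomial is $P_X=(1+t+\cdots+t^a)(1+t^m+t^{2m})$.
\end{lemm}

\proof For $a=4$, the usual presentation of $A^*(X)$ is
$$\ZZ[x,s]/(x\theta,\;x^6-5x^4s+6x^2s^2-s^3).$$
For $a=8$, the Hasse diagram and the Pieri formula \cite[\S3]{IM2} give $P_X$, and show that $1,s,\s_8$ span $A^*(X)$ over $\ZZ[x]$. By \cite[\S5]{IM2},
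$$x^8=2\s_8+7\s_8'+5\s_8'',\quad x^4s=\s_8+3\s_8'+2\s_8'',\quad s^2=\s_8+\s_8'+\s_8''.$$
Hence $\s_8=s^2+2x^4s-x^8$, and $\theta=\s_8-\s_8'+\s_8''$ is killed by $x$. In both cases $x^{a+1}\eta$ has projective degree zero and lies in $A^{3m+1}(X)\simeq\ZZ$, so it vanishes. \qed

\medskip
The Chow ring of $E=\PP(\bar\cN)$ is $A^*(X)[x']/(F)$, where
$$F=\sum_{i=0}^{a+1}c_i(\bar\cN)(-e)^{a+1-i}$$
is monic of degree $a+1$ in $x'$. For $a=4$ we have $c(\bar\cN)=(1+x)^{14}(1-x^2+4s)(1+x+s)^{-6}$, so the classes $c_1,\dots,c_5$ are
$$8x,\quad 27x^2-2s,\quad 48x^3-10xs,\quad 43x^4-12x^2s-\theta,\quad 14x^5.$$
For $a=8$ the classes $c_1,\dots,c_9$ are computed in \cite[\S8]{IM2}. In our notation they read
\begin{gather*}
14x,\quad 88x^2,\quad 326x^3,\quad 787x^4-6s,\quad 1292x^5-48xs,\quad 1450x^6-144x^2s,\\
1070x^7-198x^3s,\quad 459x^8-108x^4s-\theta,\quad 78x^9.
\end{gather*}
Substituting $e=2x-x'$ and using $x\theta=0$, we find that $F$ factors.

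\begin{lemm}\label{factor}
In the polynomial ring $A^*(X)[x']$ we have $F=x'(K_0+K_1es-\theta)$, where
$$\begin{array}{lll}
a=4:&K_0=D^2-2x^4,&K_1=2h,\\
a=8:&K_0=D\big(D^3-2c^2(x-x')^2-6x^6\big),&K_1=6hD.
\end{array}$$
\end{lemm}

\section{Generators of the Chow ring}

Let $w=j_*s$ and $v=j_*s^2$, so that $j^*w=es$ and $w^2=ev$. By the blow-up formula, $A^*(Z)$ is spanned over $\ZZ[x,x']$ by $1,w,v$. Put $y=w-r$, where $r=x^2(x-x')$ for $a=4$ and $r=x^3D$ for $a=8$. The class $K=K_0+K_1w$ is then a polynomial in $h,c,y$:
\begin{equation}\label{K}
\begin{array}{ll}
a=4:&K=2hy+h^4-6h^2c+7c^2,\\
a=8:&K=(h^2-3c)(6hy+h^6-9h^4c+25h^2c^2-13c^3).
\end{array}
\end{equation}

\begin{lemm}\label{descend}
We have $j_*\theta=-x'K$, and $y$ belongs to $A^{m+1}(Y)$.
\end{lemm}

\proof The key formula \cite[Proposition 6.7(a)]{Fu} gives $dx^{a+1}=j_*c_a(\bar\cN/\cO_E(E))$. By Lemma \ref{factor}, $F=x'K_0+e(x'K_1s+\theta)$. Dividing in $A^*(X)[e]$, we get
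$$c_a(\bar\cN/\cO_E(E))=\frac{dx^{a+1}-F}{e}=\frac{dx^{a+1}-x'K_0}{e}-x'K_1s-\theta .$$
The last fraction is a polynomial in $x,e$, on which $j_*$ is multiplication by $e$. This proves $j_*\theta=-x'K$.

It follows that $A^*(Z)_\QQ$ is spanned over $\QQ[x,x']$ by $1$ and $w$. In degree $a+1$ this gives $(a+2)+(m+1)=3m+3$ monomials. The rank of $A^{a+1}(Z)$ is $1+\sum_{k=1}^a{\rm rk}\,A^k(X)=3m+3$ as well. So $1$ and $w$ satisfy no $\QQ[x,x']$-linear relation in degree $a+1$, nor therefore in any lower degree.

Since $xj_*\theta=0$, formula \eqref{div} gives $j_*\theta=-x'\partial j_*\theta$. By what we just saw, we may cancel $x'$ and get $K=\partial j_*\theta\in A^*(Y)$. Then \eqref{K} gives $0=\partial K=K_1\partial y$. Cancelling again, $\partial y=0$. \qed

\begin{prop}\label{gen}
The ring $A^*(Y)$ is generated by $h,c,y$ and the integral class
\begin{equation}\label{z}
z=\tfrac13(h^2-c)(y-h^3)\quad(a=4),\qquad z=\tfrac13h(h^2-c)^4\quad(a=8).
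\end{equation}
\end{prop}

\proof The $\ZZ[h,c]$-module $A^*(Y)=\partial A^*(Z)$ is spanned by $1,y,\partial v,\partial(xv)$. The class $\partial v$ has smaller degree than $v$, so it is a $\ZZ[x,x']$-combination of $1$ and $y$. Applying $\gamma\mapsto\partial(x\gamma)$, we can take the coefficients in $\ZZ[h,c]$. Finally $xj_*\theta=0$ gives, for $a=4$ and $a=8$ respectively,
\begin{align*}
3\partial(xv)&=\partial(4x^3w-x^5e)=4\tau_2y+2\tau_5-3c\tau_3,\\
3\partial(xv)&=\partial(6x^5w-2x^9e)=6\tau_4y+2\tau_9-4c\tau_7+6c^2\tau_5.
\end{align*}
Modulo $3\ZZ[h,c,y]$, these polynomials are $(h^2-c)(y-h^3)$ and $-h(h^2-c)^4$. \qed

\section{Where are the lines in $Y$ ?}

Let $QH^*(Y)=A^*(Y)[q]$ be the small quantum cohomology ring, with product $\star$. It is graded, with $\deg q=a+1$, and it is defined over $\ZZ$ since $Y$ is Fano. The contribution of lines can be computed on $E$. For $a=2$, the description of lines used below appears in \cite{Me}.

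\begin{prop}\label{lines}
Let $\alpha,\beta\in A^*(Y)$. Represent $p^*\alpha$ and $p^*\beta$ by polynomials $A,B\in A^*(X)[x']$ of degree at most $a$ in $x'$, and let $T$ be the quotient in the Euclidean division of $AB$ by $F$. Then
$$\alpha\star\beta\equiv\alpha\beta+q\,p_*T\pmod{q^2}.$$
\end{prop}

\proof A line in $Y\subset G(2,J_0)$ is a pencil of lines through a unique point of $\PP J_0$. It lifts to a curve in the fiber of $Z$ over this point. The point must therefore lie on $X$, and since $h$ is the hyperplane class on the fibers of $\rho$, the lifted curve is a line in one of them. Conversely, $p$ sends any line in such a fiber to a line of $Y$.

If $\ell$ is the class of these lines in $E$, the morphism $\overline M_{0,3}(E,\ell)\to\overline M_{0,3}(Y,1)$ is thus bijective. Its source is smooth and irreducible of dimension $4a+1$, which is the expected dimension on both sides. Since $p$ is surjective, the lines cover $Y$. A general one is therefore free, and the target is generically reduced. So both virtual classes are fundamental classes, and
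$$\langle\alpha,\beta,\gamma\rangle^Y_1=\langle p^*\alpha,p^*\beta,p^*\gamma\rangle^E_\ell .$$

The curves contracted by $\rho$ define an associative $A^*(X)$-bilinear product on $A^*(E)[q]$, the vertical quantum product of \cite{AS}. For degree reasons, the powers of $x'$ up to the $a$-th are not deformed. The next one is deformed by $q$, because two points of $\PP^a$ lie on one line. This ring is therefore $A^*(X)[x',q]/(F-q)$, and the coefficient of $q$ in the product of $A$ and $B$ is $T$. Hence $\langle\alpha,\beta,\gamma\rangle^Y_1=\int_ET\,p^*\gamma=\int_Y\gamma\,p_*T$. \qed

\medskip
We will also use the ring $QH^*(Y)\otimes_{\ZZ[h,c]}\ZZ[x,x']$, whose product we still denote by $\star$. The basis $1,x$ identifies it with $A^*(Z)[q]$, and $\partial$ is linear over $QH^*(Y)$. Let $\gamma=\alpha+\beta x$ and $T=\rho_*p^*\beta$. By Proposition \ref{lines}, the coefficients of $q$ in $h\star\beta$ and $c\star\beta$ are $p_*T$ and $p_*(xT)$. Since $x\star\gamma=-c\star\beta+(\alpha+h\star\beta)x$, formula \eqref{div} yields
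\begin{equation}\label{chev}
x\star\gamma\equiv x\gamma-q\,\big(j_*\rho_*p^*\partial\gamma\big)'\pmod{q^2}.
\end{equation}

\section{Relations}

We use the abbreviations
$$[n_0,n_1,\dots]_k=\sum_in_ih^{k-2i}c^i,\qquad \{n_0,\dots,n_k\}=\sum_in_ix^{k-i}x'^i .$$
Define two polynomials in $h,c,y$, of degrees $2m+2$ and $3m+1$. For $a=4$,
\begin{align*}
f&=6y^2-[4,-10]_3\,y+[-2,17,-42,27]_6,\\
g&=[14,-46,14]_4\,y+[4,-35,88,-57]_7,
\end{align*}
and for $a=8$,
\begin{align*}
f&=6y^2-[12,-66,78]_5\,y+[-2,29,-162,416,-452,135]_{10},\\
g&=[26,-194,462,-368,26]_8\,y+[4,-65,426,-1404,2378,-1875,482]_{13}.
\end{align*}
In statements about $QH^*(Y)$, polynomials are evaluated with the product $\star$. In degree at most $a$ this makes no difference.

\begin{prop}\label{rel1}
In $QH^*(Y)$ we have $cK=2qh$ and $f=0$.
\end{prop}

\proof A monomial in $h,c,y$ of degree $a+1$ or $a+2$ is a product of two monomials of degree at most $a$. Proposition \ref{lines} thus gives the following rule for a polynomial $R$ of one of these degrees: its quantum value is its classical value plus $q\,p_*T$, where $T$ is the quotient by $F$ of
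$$R_E=R(x+x',\,xx',\,es-r)\in A^*(X)[x'].$$

Classically $cK=-xj_*\theta=0$, and $(cK)_E=xF$ by Lemma \ref{factor}. So the quantum value of $cK$ is $q\,p_*x=2qh$.

Next, let $\Theta=3w^2-4x^2ew+x^4e^2$ for $a=4$, and $\Theta=3w^2-6x^4ew+2x^8e^2$ for $a=8$. In $A^*(Z)$ we have $\Theta=ej_*\theta=-x'j_*\theta=x'^2K$. After substituting $w=y+r$, the polynomial $R=\Theta-x'^2K$ becomes, respectively,
\begin{gather*}
3y^2-2\{1,1,1,1\}y-\{1,-2,1,-2,1,-2,1\},\\
3y^2-6(x^5+x'^5)y-\{1,-4,8,-4,5,-4,5,-4,8,-4,1\}.
\end{gather*}
It is symmetric, so it is a polynomial in $h,c,y$, with classical value zero. Moreover $R_E=e^2\theta-x'^2(K_0+K_1es)=-x'F$. By \eqref{push}, its quantum value is $-qh$. It remains to observe that $f=2R+cK$. \qed

\begin{prop}\label{rel2}
In $QH^*(Y)_\QQ$ we have $g=0$, and $qy$ is a polynomial in $h,c,y$.
\end{prop}

\proof The class $W=j_*\eta$ satisfies $x^{a+1}W=0$ in $A^*(Z)$. Explicitly,
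$$W=14y+\{4,-9,0,0\}\quad(a=4),\qquad W=26y+\{4,-15,26,0,0,0\}\quad(a=8).$$
Let $T_k=\rho_*p^*\partial(x^kW)\in A^{k-m}(X)$. We apply \eqref{chev} $a+1$ times. No $q^2$ can occur, since $3m+2<2a+2$, and we get
\begin{equation}\label{iter}
x^{\star(a+1)}\star W=-q\sum_{k=m}^ax^{a-k}(j_*T_k)' .
\end{equation}
The products in the sum have degree $m+1\le a$, so they are classical.

For $P\in A^*(X)[x']$, the class $\rho_*P$ is the coefficient of $1/x'$ in the expansion of $P/F$ at infinity. We apply this to $P=(x'^kW'-x^kW)/(x'-x)$, with $y$ replaced by $es-r$. This substitution turns $W$ into $e\eta$, which is linear in $x'$ and does not contribute. Hence $\sum_kT_kx'^{-k-1}=W'/\big((x'-x)F\big)$. Writing $u=1/x'$ and omitting the powers of $x$, this series is, for $a=4$,
$$u^3\,\frac{4-9u+(14-14s)u^2+\cdots}{1-3u+(5-2s)u^2+\cdots},$$
and for $a=8$,
$$u^5\,\frac{4-15u+26u^2-26u^3+(26-26s)u^4+\cdots}{1-5u+12u^2-18u^3+(21-6s)u^4+\cdots}.$$
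So the classes $T_m,\dots,T_a$ are
$$4,\ 3x,\ 3x^2-6s\quad(a=4),\qquad 4,\ 5x,\ 3x^2,\ x^3,\ x^4-2s\quad(a=8).$$
Since $(j_*x^i)'=x'^i(2x'-x)$ and $(j_*s)'=y+r'$, the right hand side of \eqref{iter} is $qV$, with
$$V=6y+\{4,-5,-9,0\}\quad(a=4),\qquad V=2y+\{4,-3,-7,-3,-3,0\}\quad(a=8).$$

We have $\partial V=4h^2$ and $\partial V=4h^2D$ respectively. Applying $\partial$ to \eqref{iter} and replacing $2qh$ by $cK$, we obtain the quantum relations
\begin{gather*}
14\tau_4y+4\tau_7-9c\tau_5-2hcK=0,\\
26\tau_8y+4\tau_{13}-15c\tau_{11}+26c^2\tau_9-2hDcK=0.
\end{gather*}
Their left hand sides expand to $g$.

If we multiply \eqref{iter} by $x$ before applying $\partial$, we see that $q\,\partial(xV)$ is a polynomial in $h,c,y$. Now $\partial(xV)$ is a nonzero multiple of $y$ plus a polynomial in $h,c$ of odd degree, which is divisible by $h$. As $2qh=cK$, the last assertion follows. \qed

\section{The ring structure}

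Modulo $h$, the polynomials $K,f,g$ reduce to
\begin{equation}\label{modh}
7c^2,\ \ 6y^2+27c^3,\ \ 14c^2y\quad(a=4),\qquad 39c^4,\ \ 6y^2+135c^5,\ \ 26c^4y\quad(a=8).
\end{equation}
The following expressions are therefore polynomials in $h,c,y$:
$$\begin{array}{lll}
a=4:&P_1=\dfrac{c(2yK-g)}{4h},&P_2=\dfrac{27c^3K-7c^2f+3yg}{54h},\\[3mm]
a=8:&P_1=\dfrac{c(2yK-3g)}{4h},&P_2=\dfrac{45c^5K-13c^4f+3yg}{90h}.
\end{array}$$

\begin{theo}\label{main}
For $a=2m\in\{4,8\}$ we have
\begin{align*}
A^*(Y_a)_\QQ&=\QQ[h,c,y]/(f,\;g,\;cK,\;P_1,\;P_2),\\
QH^*(Y_a)_\QQ&=\QQ[h,c,y,q]/(f,\;g,\;cK-2qh,\;P_1-qy,\;P_2-qc^m).
\end{align*}
With $z$ defined by \eqref{z}, the integral ring $A^*(Y_a)$ is the subring of the first algebra generated by $h,c,y,z$, and $QH^*(Y_a)$ is the subring of the second one generated by $h,c,y,z,q$. The class of a point in $A^*(Y_a)$ is $\tau_{3a}$.
\end{theo}

\proof Write $Q=QH^*(Y)_\QQ$ and $\Gamma=\QQ[h,c,y]/(f,g)$. By \eqref{modh}, the sequence $f,g,h$ is regular. So $h$ is not a zero divisor in $\Gamma$, whose Hilbert series is
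$$H_\Gamma=\frac{(1-t^{2m+2})(1-t^{3m+1})}{(1-t)(1-t^2)(1-t^{m+1})}.$$
The two descriptions of $Z$ give the Poincar\'e polynomial $P_Y$ of $Y$:
$$(1+t)P_Y=1+t+\cdots+t^{3a+1}+(t+\cdots+t^a)P_X.$$
The Hilbert series of $Q$ is then
\begin{equation}\label{hilb}
\frac{P_Y}{1-t^{a+1}}=H_\Gamma+\sum_{k\ge1}\sum_{i=0}^{m-1}t^{k(a+1)+2i}.
\end{equation}
Indeed, after multiplication by $(1-t)(1-t^2)(1-t^{a+1})$, both sides become
$$1+t^{m+1}-t^{2m+2}-t^{3m+1}-t^{3m+2}-t^{4m+1}+t^{5m+2}+t^{6m+3}.$$

By Proposition \ref{gen}, the graded algebra $Q$ is generated by $h,c,y,q$. By Propositions \ref{rel1} and \ref{rel2}, there is a homomorphism $\Gamma\to Q$ whose image $\bar\Gamma$ contains $qh$ and $qy$. The ideal $I=(h,y)$ of $\bar\Gamma$ contains $c^{m+1}$, because $f=0$. It thus contains every homogeneous element of $\bar\Gamma$ of degree greater than $a$, and so $qI\subset I$. Hence $Q$ is spanned by $\bar\Gamma$ and the monomials $q^kc^i$ with $k\ge1$ and $0\le i\le m$.

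The monomials $q^kc^m$ only occur in degrees congruent to $a$ modulo $a+1$. In all other degrees, \eqref{hilb} forces $\Gamma\to Q$ to be injective. Since $h$ is not a zero divisor in $\Gamma$, it is injective in every degree. Now \eqref{hilb} shows that $\Gamma$ and $Q$ coincide in degree $2a+1$, so $qc^m\in\Gamma$. In $\Gamma$ we have
$$2h\cdot qy=ycK=2hP_1,\qquad 2h\cdot qc^m=c^{m+1}K=2hP_2 .$$
Cancelling $h$, we get $qy=P_1$ and $qc^m=P_2$.

The algebra defined by our five relations therefore surjects onto $Q$. In this algebra the image of the ideal $(h,y,c^m)$ of $\Gamma$ is stable under multiplication by $q$. So it is spanned by the image of $\Gamma$ and the $q^kc^i$ with $k\ge1$ and $i<m$. By \eqref{hilb}, the surjection is an isomorphism. Setting $q=0$ gives $A^*(Y)_\QQ$.

The integral rings have no torsion, so the assertions about them follow from Proposition \ref{gen}. We only need to note that the classical and quantum values of $z$ differ by an integer multiple of $q$. This follows from the rule in the proof of Proposition \ref{rel1}, since $p_*1=3$. \qed

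\medskip
The presentation has the shape of a Kustin--Miller unprojection \cite{KM}: the parameter $q$ acts as the homomorphism $cK/2h$ from the ideal $(h,y,c^m)$ to $\Gamma$. This makes the spectrum easy to find.

\begin{theo}\label{spec}
At $q=1$ there are isomorphisms of algebras
$$QH^*(Y_4)_\CC\simeq\CC^{35}\times\CC[c]/(c^2),\qquad QH^*(Y_8)_\CC\simeq\CC^{117}\times\CC[c]/(c^4).$$
The class $h$ is invertible on the first factor and zero on the second.
\end{theo}

\proof Let $B=QH^*(Y)_\CC/(q-1)$, of dimension $P_Y(1)=(a+1)(3m+1)+m$. The algebra $\Lambda=\Gamma_\CC/(h-1)$ has dimension $3m+1$, and $Q_\CC[h^{-1}]=\Lambda[h^{\pm1}]$. In this ring $q=\kappa h^{a+1}$ with $\kappa\in\Lambda$, and $\kappa$ is a unit because $h$ is nilpotent modulo $q$. Thus $B[h^{-1}]$ is \'etale of degree $a+1$ over $\Lambda$. The remaining factor of $B$ has dimension $m$. It surjects onto $B/(h,y,c^m)=\CC[c]/(c^m)$, so it is equal to this algebra.

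We must check that $\Lambda$ is reduced. It is enough that the resultant of $f$ and $g$ with respect to $y$, at $h=1$, has $3m+1$ distinct roots. For $a=4$ this resultant is
$$18(c-1)(2c-1)(3c-1)(49c^4-54c^3+67c^2-30c+4).$$
The quartic factor does not vanish at $1,\frac12,\frac13$, and it is prime to its derivative modulo $5$. For $a=8$ the resultant is $-2N$, where
\begin{align*}
N={}&4-102c+1155c^2-7666c^3+33228c^4-99738c^5+217410c^6-366876c^7\\
&+525168c^8-676978c^9+736023c^{10}-573114c^{11}+258736c^{12}-45630c^{13}.
\end{align*}
We run Euclid's algorithm modulo $7$ on $N$ and its derivative. Writing each monic polynomial as the string of its coefficients, highest degree first, we get
\begin{gather*}
13652056422016,\ 1646300616106,\ 134520012454,\ 12030122163,\ 1133223254,\\
163666562,\ 16660060,\ 1055554,\ 160004,\ 12260,\ 1011,\ 135,\ 16,\ 1.
\end{gather*}
So $N$ has thirteen distinct roots. \qed

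\medskip
The mere failure of semisimplicity can also be read from the Betti numbers, by the criterion of \cite{GLLX}. Spectra of the same type occur for the isotropic Grassmannians $IG(2,2n)$ \cite{CMPS}.

\section{Back to the degree}

Now let $a$ be any of $1,2,4,8$. We compare $Z$ with the blow-up $M$ of $\PP J$ along $X$. On $M$ we again write $x$ and $e$ for the hyperplane and exceptional classes, and we put $x'=2x-e$ and $h=x+x'$.

The variety $M$ is the graph of matrix inversion, with $x$ and $x'$ the two hyperplane classes. It is the complete symmetric variety \cite{DP} compactifying the set of invertible elements of $\PP J$; for $a=1$ it is the space of complete conics. Its boundary divisors are $\tilde E=\PP(\cN)$ and the strict transform of the determinantal cubic, of class $e'=2x'-x$. They meet transversely along the closed orbit $\FF$, which is $Fl_3$, $Fl_3\times Fl_3$, $Fl(2,4;6)$ or $E_6/P_{1,6}$.

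Let $\lambda,\lambda^*$ be the highest weights of $J^*$ and $J$ under $SL_3$, $SL_3\times SL_3$, $SL_6$ or $E_6$. Let $\delta(b,b')$ be the dimension of the simple module of highest weight $b\lambda+b'\lambda^*$, with the convention that it is zero when $b<0$ or $b'<0$.

\begin{theo}\label{degree}
For $a=1,2,4,8$, and $d$ the degree of the Severi variety,
$$\deg Y_a=\frac d9\binom{3a}{a}\left(2^{a+2}-(3a+1)\int_0^1\Big(\frac{t(9-t^2)}4\Big)^adt\right).$$
For every $k\ge1$,
$$h^0(Y_a,\cO(k))=\sum_{i,l\ge0}\Big(\delta(k-2i+l,\,k+i-2l)-\delta(k+1-2i+l,\,k-1+i-2l)\Big).$$
\end{theo}

\proof Exactly $3a$ positive coroots are not orthogonal to both $\lambda$ and $\lambda^*$. Their values on $b\lambda+b'\lambda^*$ are, up to a common factor, $b$, $b'$ and $b+b'$, each taken $a$ times. Moreover $\FF\to X$ is a bundle of $a$-dimensional quadrics, so $\int_\FF x^{2a}x'^a=2d$. The leading term of Weyl's dimension formula therefore gives
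\begin{equation}\label{vol}
\int_\FF(bx+b'x')^{3a}=2d\binom{3a}a\big(bb'(b+b')\big)^a .
\end{equation}
By \eqref{normal}, the relation defining $A^*(\tilde E)$ over $A^*(X)$ is $x'-x$ times the one defining $A^*(E)$. Hence $\int_EP=\int_{\tilde E}(x'-x)P$ for every polynomial $P$ in $x,x'$. Since $p_*1=3$ and $3(x'-x)=2e'-h$, we get
$$9\deg Y=3\int_Eh^{3a}=2\int_\FF h^{3a}-\int_{\tilde E}h^{3a+1}.$$
Let $h_t=\frac32x+\frac t2e'=\frac{3-t}2x+tx'$. Then $h_1=h$, while $h_0^{3a+1}$ vanishes on $\tilde E$. Differentiating in $t$, we find
$$\int_{\tilde E}h^{3a+1}=\frac{3a+1}2\int_0^1\Big(\int_\FF h_t^{3a}\Big)dt,$$
and the first formula follows from \eqref{vol}.

For the second one, we start from
$$\chi(Z,nx-ke)=\chi(\PP J_0,\cO(n))-\sum_{i=0}^{k-1}\chi(X,S^i\bar\cN^*(n))$$
and from the similar formula on $M$. By \eqref{normal}, $[S^i\bar\cN^*]=[S^i\cN^*]-[S^{i-1}\cN^*\otimes\cO(-1)]$, so that
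$$\chi(Z,nx-ke)=\chi(M,nx-ke)-\chi\big(M,(n-1)x-(k-1)e\big).$$
For $n=3k$ this reads
$$\chi(Y,kh)=\chi(M,kx+kx')-\chi\big(M,(k+1)x+(k-1)x'\big).$$
All these line bundles are nef, and $M$ is Fano like $Y$, since $c_1(M)=(a+1)(x+x')$. So their higher cohomology vanishes. We conclude with the decomposition of the sections of a line bundle on a complete symmetric variety \cite[\S8]{DP}, which here gives
$$h^0(M,bx+b'x')=\sum_{i,l\ge0}\delta(b-2i+l,\,b'+i-2l).\qed$$

The first formula gives the degrees $5$, $57$, $12\,273$ and $1\,047\,361\,761$. Its proof uses neither the Schubert calculus nor the Segre classes of the Cayley plane, so it confirms the theorem of \cite{IM2} independently. The second one gives $h^0(Y_8,\cO(1))=650+1-351-27=273$, in agreement with the embedding $Y_8\subset\PP^{272}$.

\end{document}
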